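\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\Pp}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A dichotomy for the reduction principle and the selection of dispersal rates in a two-stage structured population model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a habitat that does not change in time, faster dispersal lowers the growth rate of an unstructured population. We determine what remains of this principle for a population of juveniles and adults with nonlocal or random dispersal. If the reproduction and maturation rates are proportional, the principle holds. For every other pair of these rates it fails completely: with suitable death and self-limitation rates, the principal spectrum point and the invasion fitness are, up to a positive factor and an arbitrarily small error, any prescribed functions of the dispersal rates. Moreover, any one of $N$ types differing only in dispersal rate can be made to exclude all the others. For random dispersal and certain nonlocal kernels, these types approximately realize every selection equation on a globally attracting simplex. Finally, for nonlocal dispersal with two independent rates, we characterize the pairs of compact sets of rates on which persistence and extinction can be prescribed.
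\end{abstract}

\noindent{\bf Key words.} Nonlocal dispersal, stage structure, principal spectrum point, reduction principle, evolution of dispersal

\smallskip
\noindent{\bf AMS subject classifications.} 92D25, 92D15, 35P15, 35K57, 45C05

\section{Introduction}

A location that suits the young of a species need not suit its adults. Movement may then help an individual to complete its life cycle, and conclusions drawn from models with identical individuals have to be examined again. We do so for the system
\begin{equation}\label{model}
\begin{cases}
\partial_tu_1=\mu_1\K u_1+r(x)u_2-(a(x)+s(x)+b(x)u_1)u_1 & x\in\Omega,\ t>0,\\
\partial_tu_2=\mu_2\K u_2+s(x)u_1-(e(x)+f(x)u_2)u_2 & x\in\Omega,\ t>0.
\end{cases}
\end{equation}
The unknowns are the densities $u_1$ of juveniles and $u_2$ of adults. The coefficients describe reproduction ($r$), maturation ($s$), death ($a,e$), self-limitation ($b,f$) and dispersal ($\mu_1,\mu_2>0$). The models of \cite{CCM,CCS,OSUU1,OSUU2} also allow competition between the stages. Those terms do not affect the linearization at zero, and our constructions do not need them. We assume the following.

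\medskip
\noindent{\bf (H1)} $\Omega\subset\R^n$ is a bounded connected open set with smooth boundary, and $\K$ is one of the operators
\begin{itemize}
\item[(N)] $\K u(x)=\int_\Omega\kappa(x,y)(u(y)-u(x))\,dy$, with $\kappa$ continuous, symmetric and positive on $\overline\Omega\times\overline\Omega$;
\item[(L)] $\K=\Delta$, with the Neumann boundary condition.
\end{itemize}
\noindent{\bf (H2)} The functions $a,b,e,f,r,s$ are H\"older continuous and strictly positive on $\overline\Omega$.
\medskip

The population persists when the principal spectrum point $\lambda(\mu)$ of the linearization at zero is positive, and dies out when it is negative \cite{CCM,OSUU1}. Two questions arise. Which dispersal rates allow persistence? Which are favored when types with different rates compete?

Without stage structure, the first question is answered by the \emph{reduction principle}: the growth rate is a nonincreasing function of the dispersal rate (Karlin \cite{Kar}, Altenberg \cite{Alt}, Shen and Xie \cite{SX}). As for the second, Hastings \cite{Has} showed that a slower diffuser invades a faster one, and Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} that it excludes it. Exclusion by the slowest diffuser was recently proved for three types by Qi and Wang \cite{QW}, and for any number of types in moderately varying habitats by Yan and Lam \cite{YL}. Time-periodic coefficients can reverse the outcome \cite{HMP}.

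With two stages, Cantrell, Cosner and Mart\'inez \cite{CCM} found in case (L) that fast diffusion can help when reproduction and maturation occur in different places. Cantrell, Cosner and Salako \cite{CCS} treated further combinations of rates and obtained results on competition. In case (N), Onyido, Salako, Uba and Udeani \cite{OSUU2} computed the limits of $\lambda(\mu)$ as either rate tends to $0$ or $\infty$, and found its sign near the coordinate axes. Their paper is our starting point. For recent spectral theory of such systems, see Wang and Zhang \cite{WZ}. These results show that the reduction principle can fail. They leave open exactly when it fails, and whether a weaker law takes its place at intermediate rates.

We settle both points. The principle holds for all death rates if and only if $r/s$ is constant. If $r/s$ varies at all, then no restriction remains on the shape of the growth rate or of the invasion fitness over a compact range of dispersal rates (Theorems \ref{T1} and \ref{T2}). Any competitor can win, and in case (L) the global competition dynamics are arbitrary (Theorem \ref{T3}). In case (N), the monotonicity along the axes found in \cite{OSUU2} is the only general constraint on the persistence region (Theorem \ref{T4}).

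The proofs perturb habitats in which all dispersal rates are neutral. Perturbation from neutrality is a familiar device (see \cite{HMP}), and the conservative switching operator that we perturb appears in the work of Cantrell, Cosner and Yu \cite{CCY}. Realizing vector fields on invariant manifolds is in the tradition of Smale \cite{Sma} and Pol\'a\v cik \cite{Pol}. In our setting the kinetics are quadratic and common to all types, and $\Omega,\K,r,s$ and the dispersal rates are given in advance. The main work is to show that the first-order effects of the remaining coefficients are nevertheless dense.

Section \ref{S2} states the results and Section \ref{S3} prepares the tools. Sections \ref{S4}--\ref{S7} prove the four theorems in turn.

\section{Notations, Definitions and Main Results}\label{S2}

\subsection{Notations and Definitions}

Let $X=C(\overline\Omega)$. We write $\|\cdot\|$ for the maximum norm on $X$ or $X^2$. The domain $D$ of $\K$ in $X$ carries the graph norm. In case (N) we have $D=X$ and $\K=\Pp-K$, where
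\[
\Pp u(x)=\int_\Omega\kappa(x,y)u(y)\,dy,\qquad K=\Pp1>0.
\]
In case (L), $D\subset W^{2,q}(\Omega)$ for all $q<\infty$, so $D\subset C^{1,1/2}(\overline\Omega)$.

Elements of $X^2$ are multiplied and compared componentwise, and are identified with the corresponding multiplication operators. We put $\one=(1,1)$ and
\[
\ip{\varphi}{\psi}=\int_\Omega(\varphi_1\psi_1+\varphi_2\psi_2),\qquad
\mu\circ\K\varphi=(\mu_1\K\varphi_1,\mu_2\K\varphi_2),\qquad
\mathcal A=\begin{pmatrix}-(a+s)&r\\ s&-e\end{pmatrix}.
\]
The principal spectrum point $\lambda_p(B)$ is the supremum of the real parts of the spectrum of $B$. Thus $\lambda(\mu)=\lambda_p(\mu\circ\K+\mathcal A)$.

Fix $d=(d_1,d_2)\in(0,\infty)^2$. \emph{Type $\theta>0$} is the population with dispersal rates $\mu=\theta d$. When $\lambda(\theta d)>0$, it has a unique positive steady state $u^\theta$, which attracts all nonzero nonnegative solutions \cite{CCM,OSUU1}.

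\begin{definition}
The invasion fitness of a rare type $\theta'$ against the resident type $\theta$ is
\[
\mathcal F(\theta',\theta)=\lambda_p\big(\theta'd\circ\K+\mathcal A-\diag(bu_1^\theta,fu_2^\theta)\big).
\]
In particular $\mathcal F(\theta,\theta)=0$.
\end{definition}

Competition among $N\ge2$ distinct types $\theta_1,\dots,\theta_N$ is described by
\begin{equation}\label{comp}
\partial_tu^j=\theta_jd\circ\K u^j+\mathcal Au^j-(b\bar u_1,f\bar u_2)\,u^j,\qquad \bar u=\sum_{k=1}^Nu^k,\qquad j=1,\dots,N.
\end{equation}
Let $\Sigma=\{p\in\R^N:p_j\ge0,\ \sum p_j=1\}$. A map $F\in C^1(\Sigma,\R^N)$ defines the selection equation
\begin{equation}\label{sel}
\dot p_j=p_j\Big(F_j(p)-\sum_kp_kF_k(p)\Big),\qquad p\in\Sigma.
\end{equation}

\begin{definition}
System \eqref{comp} is governed by $F$ if there is a $C^1$ embedding $\iota$ of $\Sigma$ into the nonnegative cone of $X^{2N}$ with the following properties.
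\begin{itemize}
\item[\rm(a)] $\iota^j(p)$ is strictly positive if $p_j>0$, and zero if $p_j=0$.
\item[\rm(b)] $\iota$ maps solutions of \eqref{sel} to solutions of \eqref{comp}.
\item[\rm(c)] For every nonzero nonnegative solution $u$ of \eqref{comp}, there is a solution $p$ of \eqref{sel} such that $u(t)-\iota(p(t))\to0$ exponentially in $X^{2N}$, and $p_j(0)>0$ exactly when $u^j(0)\ne0$.
\end{itemize}
\end{definition}

\subsection{Main Results}

In Theorems \ref{T1}--\ref{T3}, the data $\Omega,\K,d,r,s$ are fixed and arbitrary. All coefficients that we produce satisfy (H2).

\subsubsection{Dependence of the principal spectrum point on the dispersal rate}

\begin{theorem}\label{T1}
\begin{itemize}
\item[\rm(i)] If $r/s$ is constant, then $\theta\mapsto\lambda(\theta d)$ is convex and nonincreasing for all $a,e$.
\item[\rm(ii)] Suppose that $r/s$ is not constant. Let $I\subset(0,\infty)$ be a compact interval, $G\in C^\infty(I)$, $k\ge0$ and $\eta>0$. Then there are $a,e$ and $\ep>0$ such that
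\[
\|\ep^{-1}\lambda(\,\cdot\,d)-G\|_{C^k(I)}<\eta .
\]
\end{itemize}
\end{theorem}

Part (i) is the classical self-adjoint case. By (ii), persistence and extinction can alternate any number of times as the dispersal rate increases, with the transitions as close as we like to prescribed rates.

\subsubsection{Selection of dispersal rates}

\begin{theorem}\label{T2}
\begin{itemize}
\item[\rm(i)] If $r/s$ is constant, then $\mathcal F(\theta',\theta)\le0$ whenever $\theta'>\theta$ and $\lambda(\theta d)>0$.
\item[\rm(ii)] Suppose that $r/s$ is not constant. Let $I,k,\eta$ be as above, and let $G\in C^\infty(I^2)$ vanish on the diagonal. Then there are $a,b,e,f$ and $\ep>0$ such that $\lambda(\theta d)>0$ on $I$ and
\[
\|\ep^{-1}\mathcal F-G\|_{C^k(I^2)}<\eta .
\]
\end{itemize}
\end{theorem}

Thus one habitat can have any number of locally evolutionarily stable dispersal rates and of evolutionary branching points. The next result describes the global dynamics.

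\begin{theorem}\label{T3}
Suppose that $r/s$ is not constant, and let $\theta_1,\dots,\theta_N>0$ be distinct.
\begin{itemize}
\item[\rm(i)] For each $j_0$ there are $a,b,e,f$ such that every nonnegative solution of \eqref{comp} with $u^{j_0}(0)\ne0$ satisfies $u^{j_0}\to u^{\theta_{j_0}}$ and $u^j\to0$ for $j\ne j_0$, uniformly on $\overline\Omega$.
\item[\rm(ii)] Let $F\in C^1(\Sigma,\R^N)$ and $\eta>0$. In case {\rm(L)} there are $a,b,e,f$, a number $\ep>0$ and a map $\tilde F$ with $\|\tilde F-F\|_{C^1(\Sigma)}<\eta$ such that \eqref{comp} is governed by $\ep\tilde F$. For all sufficiently small $\tau>0$, the same holds in case {\rm(N)} when $\tau\kappa$ is the Neumann heat kernel at time $\tau$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
(i) Every smooth vector field with compact support in the interior of $\Sigma$ has the form \eqref{sel}, and hyperbolic attractors survive $C^1$-small perturbations. So in case (L), any three given types can coexist on a stable periodic orbit, and any four on a hyperbolic strange attractor. The first statement contrasts with the unstructured result of \cite{QW}.

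(ii) In our constructions $a$ and $e$ can be taken as close as we like to $vr-s$ and $s/v$, where $v>\max(s/r)$ is any number outside a countable set. Hence arbitrarily weak spatial variation of $a,e,r,s$ is enough. The factor $\ep$ is small, so selection is slow, but its outcome does not depend on this factor.

(iii) We do not know whether Theorem \ref{T3}(ii) holds for every kernel $\kappa$. The other assertions of Theorems \ref{T1}--\ref{T3} do.
\end{remark}

\subsubsection{The persistence region for two independent dispersal rates}

We now let $r$ and $s$ vary too. The \emph{axes} of the compact square $[0,\infty]^2$ are $\{0\}\times[0,\infty]$ and $[0,\infty]\times\{0\}$. A pair $(\mathsf P,\mathsf E)$ of disjoint compact subsets of the square is \emph{realizable} if there are $a,e,r,s$ and $m>0$ such that $\lambda(\mu)\ge m$ for all $\mu\in(0,\infty)^2$ in a neighborhood of $\mathsf P$, and $\lambda(\mu)\le-m$ for all $\mu\in(0,\infty)^2$ in a neighborhood of $\mathsf E$.

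\begin{theorem}\label{T4}
\begin{itemize}
\item[\rm(i)] In case {\rm(N)}, for any $\Omega$ and $\kappa$, the pair $(\mathsf P,\mathsf E)$ is realizable if and only if
\begin{equation}\label{axes}
\text{no axis contains points $\mu\in\mathsf E$ and $\mu'\in\mathsf P$ with $\mu\le\mu'$.}
\end{equation}
If $\mathsf P$ misses the axes, one can require $rs<(a+s)e$ on $\overline\Omega$. If $\mathsf E$ misses the axes, one can require $rs>(a+s)e$ on $\overline\Omega$.
\item[\rm(ii)] In case {\rm(L)}, every pair of disjoint compact subsets of $(0,\infty)^2$ is realizable.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The quotient $rs/((a+s)e)$ is the local reproduction number. So a habitat consisting entirely of sinks can support the population for a prescribed compact set of positive dispersal rates, and for no rates outside a prescribed neighborhood of that set. Likewise, a habitat consisting entirely of sources can produce extinction on such a set.
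\end{remark}

\section{Preliminaries}\label{S3}

Let $B$ be the sum of $\mu\circ\K$ and a continuous cooperative matrix. It generates a positive analytic semigroup, whose growth bound is $\lambda_p(B)$. Hence, for strictly positive $\varphi\in D^2$,
\begin{equation}\label{cw}
B\varphi\ge m\varphi\ \Rightarrow\ \lambda_p(B)\ge m,\qquad B\varphi\le m\varphi\ \Rightarrow\ \lambda_p(B)\le m.
\end{equation}
For $q,g\in X$ with $q>0$, the maximum principle gives
\begin{equation}\label{mp}
\min(g/q)\le(q-\K)^{-1}g\le\max(g/q).
\end{equation}

For $v>0$ put $\rho=vr$, $\sigma=s/v$, $y=(u_1,u_2/v)$, and
\[
Q=\begin{pmatrix}-\rho&\rho\\ \sigma&-\sigma\end{pmatrix},\qquad L_\mu=\mu\circ\K+Q,\qquad L_\mu^*=\mu\circ\K+Q^{T}.
\]
Given $\beta,h\in X^2$ and $\ep>0$, the choice
\begin{equation}\label{coef}
a=\rho-s-\beta_1-\ep h_1,\qquad e=\sigma-\beta_2-\ep h_2,\qquad b=\beta_1,\qquad f=\beta_2/v
\end{equation}
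turns \eqref{model} into
\begin{equation}\label{norm}
\partial_ty=L_\mu y+\big(\beta(\one-y)+\ep h\big)y .
\end{equation}
Let $\mathcal B_\delta=\{\beta\in X^2:\delta\le\beta_i\le2\delta\}$. If $v>\max(s/r)$ and $\delta$ is small, then \eqref{coef} satisfies (H2) for smooth $\beta\in\mathcal B_\delta$, smooth $h$ and small $\ep$.

Since $L_\mu\one=0$, we have $\lambda_p(L_\mu)=0$ for every $\mu$. The null vector of $L^*_\mu$, however, depends on $\mu$. In the rest of this section $\rho,\sigma$ may be any strictly positive continuous functions. Put
\begin{equation}\label{psi}
q_\mu=\frac\rho{\mu_1}+\frac\sigma{\mu_2},\qquad w^\mu=(q_\mu-\K)^{-1}\frac{\sigma}{\mu_2},\qquad
\psi^\mu=\frac1{Z_\mu}\Big(\frac{w^\mu}{\mu_1},\frac{1-w^\mu}{\mu_2}\Big),
\end{equation}
where the constant $Z_\mu$ is fixed by $\ip{\psi^\mu}{\one}=1$. By \eqref{mp}, $0<w^\mu<1$. So $\psi^\mu$ is strictly positive, and it is a smooth function of $\mu$ with values in $D^2$. Direct substitution gives
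\begin{equation}\label{flux}
J^\mu:=\rho\psi_1^\mu-\sigma\psi_2^\mu=\K w^\mu/Z_\mu,\qquad \mu\circ\K\psi^\mu=(J^\mu,-J^\mu),\qquad L_\mu^*\psi^\mu=0 .
\end{equation}

\begin{lemma}\label{mix}
There are $C,\gamma>0$ such that
\begin{equation}\label{gap}
\|e^{tL_\mu}\varphi-\ip{\psi^\mu}{\varphi}\one\|\le Ce^{-\gamma t}\|\varphi\|\qquad(t\ge0,\ \varphi\in X^2).
\end{equation}
They depend only on $|\Omega|$, on positive upper and lower bounds for $\rho,\sigma$, and on a number $c>0$ such that $e^{\mu_i\K}u\ge c\int_\Omega u$ for all $u\ge0$ and $i=1,2$.
\end{lemma}

\begin{proof}
Such a $c$ exists because $\kappa$, or the heat kernel, is positive. Let $0<m\le\rho,\sigma\le M$ and $\varphi\ge0$. Then $(e^{L_\mu}\varphi)_i\ge ce^{-M}\int\varphi_i$. Comparison over a second unit of time with the constant matrix $\left(\begin{smallmatrix}-M&m\\ m&-M\end{smallmatrix}\right)$ gives $e^{2L_\mu}\varphi\ge c'\ip{\one}{\varphi}\one$ with $c'>0$. Since $e^{2L_\mu}$ fixes $\one$, it multiplies the oscillation of any function on $\overline\Omega\times\{1,2\}$ by at most $1-2c'|\Omega|$. It remains to note that $\ip{\psi^\mu}{e^{tL_\mu}\varphi}$ is constant in $t$.
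\end{proof}

Define $R_\mu\varphi=\int_0^\infty(e^{tL_\mu}\varphi-\ip{\psi^\mu}{\varphi}\one)\,dt$. Then $z=R_\mu\varphi$ is the unique solution of
\begin{equation}\label{corr}
-L_\mu z=\varphi-\ip{\psi^\mu}{\varphi}\one
\end{equation}
with $\ip{\psi^\mu}{z}=0$. The other solutions differ from it by multiples of $\one$.

\begin{lemma}\label{pert}
The function $(\mu,h)\mapsto\lambda_p(L_\mu+h)$ is smooth in a neighborhood of $(0,\infty)^2\times\{0\}$ in $(0,\infty)^2\times X^2$. Its derivative in $h$ at $h=0$ is $\ip{\psi^\mu}{\cdot}$. In particular $\ep^{-1}\lambda_p(L_\mu+\ep h)\to\ip{\psi^\mu}{h}$ as $\ep\to0$, locally uniformly in $\mu$ with all derivatives.
\end{lemma}

\begin{proof}
Consider the equations $(L_\mu+h-\lambda)\varphi=0$ and $\ip{\psi^\mu}{\varphi}=1$ for $(\varphi,\lambda)\in D^2\times\R$. By \eqref{corr}, the implicit function theorem applies at $h=0$, $(\varphi,\lambda)=(\one,0)$. The resulting $\varphi$ is positive, so $\lambda=\lambda_p(L_\mu+h)$ by \eqref{cw}. Pairing with $\psi^\mu$ gives $\lambda=\ip{\psi^\mu}{h\varphi}$.
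\end{proof}

Let $\Phi$ be a countable family of real measurable functions on $\Omega$. Call $\beta\in X$ \emph{$\Phi$-rough} if there is no closed ball $B\subset\Omega$ on which $\beta$ equals almost everywhere a finite sum $\sum g_i\phi_i$ with $g_i\in C^{1/2}(B)$ and $\phi_i\in\Phi$.

\begin{lemma}\label{rough}
The $\Phi$-rough functions are dense in $X$.
\end{lemma}

\begin{proof}
Fix a ball $B$ with rational center and radius, finitely many $\phi_i$, and an integer $M$. Let $\mathcal S$ be the set of $\beta\in X$ that have such a representation with $\|g_i\|_{C^{1/2}(B)}\le M$. By the Arzel\`a--Ascoli theorem, each sequence in $\mathcal S$ has a subsequence converging almost everywhere on $B$ to a sum of the same kind. Hence $\mathcal S$ is closed. It has empty interior, because for $\eta\neq0$ the sequence $\beta+\eta\sin(jx_1)$ has no almost everywhere convergent subsequence. Baire's theorem finishes the proof.
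\end{proof}

We shall prove density statements by the Hahn--Banach theorem. A continuous functional $\nu$ on $C^k(T)$, where $T$ is an interval, rectangle or simplex, is a finite sum of measures acting on derivatives. It can therefore be applied to smooth functions with values in a Banach space, and it commutes with bounded operators. In particular, it commutes with $\K$ on $D$-valued functions. If $\nu$ vanishes on polynomials, then $\nu=0$. We write $g\nu$ for the functional $\phi\mapsto\nu(g\phi)$.

\section{Proof of Theorem \ref{T1}}\label{S4}

We abbreviate the index $\mu=\theta d$ to $\theta$. The next lemma is the only place where we use that $r/s$ is not constant.

\begin{lemma}\label{key}
Suppose that $r/s$ is not constant. For all $v>0$ outside a countable set, the following holds. If $I\subset(0,\infty)$ is a compact interval and $\nu\in C^k(I)^*$ satisfies $\nu(\psi_1^\theta)=0$ or $\nu(J^\theta)=0$ in $X$, then $\nu=0$. In particular, the functions $\psi^\theta$, $\theta>0$, are linearly independent.
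\end{lemma}

\begin{proof}
Put $q=\rho/d_1+\sigma/d_2$. The operator $H=-q^{-1}\K$ is self-adjoint and nonnegative in $L^2(\Omega,q\,dx)$, and its kernel consists of the constants. By \eqref{psi},
\[
w^\theta=(1+\theta H)^{-1}\omega_v,\qquad \omega_v=\frac{\sigma}{d_2q}=\Big(1+v^2\,\frac{d_2\,r}{d_1\,s}\Big)^{-1}.
\]

\noindent{\bf Step 1.} We show that $\omega_v$ is a finite sum of eigenfunctions of $H$ for at most countably many $v$.

By the Poincar\'e inequality, $-\K$ has a bounded inverse $\mathcal G$ on the functions of mean zero in $L^2(\Omega)$. Extend it by $\mathcal G1=0$. Let $\mathcal E$ be the smallest linear subspace of $L^2(\Omega)$ that contains $1$ and is invariant under $\phi\mapsto\mathcal G(r\phi)$ and $\phi\mapsto\mathcal G(s\phi)$. It has at most countable dimension and does not depend on $v$. Define
\[
T\phi=\mathcal G\Big(q\phi-q\,\frac{\int q\phi}{\int q}\Big).
\]
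Both $q$ and $q\omega_v$ are linear combinations of $r$ and $s$. Therefore $T\mathcal E\subset\mathcal E$ and $T\omega_v\in\mathcal E$.

We have $T1=0$. If $H\phi=\zeta\phi$ with $\zeta>0$, then $\int q\phi=0$, and $T\phi-\phi/\zeta$ is constant. Suppose that $\omega_v$ is a constant plus a finite sum of such eigenfunctions, with eigenvalues $\zeta_i$. Take a polynomial $\pi$ with $\pi(0)=0$ and $\pi(1/\zeta_i)=1$. Then $\pi(T)\omega_v\in\mathcal E$, and it differs from $\omega_v$ by a constant. Hence $\omega_v\in\mathcal E$.

Since $\Omega$ is connected, $r/s$ takes an interval of values. Rational functions with distinct poles are linearly independent, so the functions $\omega_v$, $v>0$, are linearly independent. Only countably many of them can lie in $\mathcal E$.

\noindent{\bf Step 2.} Take any other $v$. The spectral measure of $\omega_v$ with respect to $H$ then has infinite support. Suppose that $\nu(w^\theta)$ is a constant function. We have $\nu(w^\theta)=\hat\nu(H)\omega_v$, where
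\[
\hat\nu(\zeta)=\nu\big((1+\theta\zeta)^{-1}\big).
\]
So $\hat\nu$ vanishes at every positive point of that support, and its zeros accumulate in $[0,\infty]$. But $\hat\nu$ is holomorphic on the Riemann sphere minus $\{-1/\theta:\theta\in I\}$, a connected open set containing $[0,\infty]$. Thus $\hat\nu\equiv0$. Expanding at $\zeta=0$, we see that $\nu$ vanishes on polynomials, so $\nu=0$.

If $\nu(\psi^\theta_1)=0$, apply this conclusion to $(\theta Z_\theta)^{-1}\nu$. If $\nu(J^\theta)=0$, then $\K\nu(w^\theta/Z_\theta)=0$ by \eqref{flux}, and we apply it to $Z_\theta^{-1}\nu$. Finite combinations of point evaluations give the last assertion.
\end{proof}

Through Section \ref{S6}, whenever $r/s$ is not constant, we fix $v>\max(s/r)$ as in Lemma \ref{key}.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Take $v^2=s/r$. In the variable $y$, the linearized operator is $B=\mu\circ\K+A$ with $A(x)$ symmetric. Let $\lambda_*$ be the supremum of $\ip{B\varphi}{\varphi}$ over $\varphi\in D^2$ with $\ip{\varphi}{\varphi}=1$. As a supremum of nonincreasing affine functions of $\theta$, it is convex and nonincreasing.

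The equality $\lambda_p(B)=\lambda_*$ is classical in case (L). In case (N) it is also known (see \cite[Theorem 2.1]{WZ}), and the argument is short. By symmetry and interpolation, the $L^2$ norm of $e^{tB}$ is at most its norm on $X^2$, so $\lambda_*\le\lambda_p(B)$. Test functions concentrating at $x$ show that the eigenvalues of $A(x)-K(x)\diag\mu$ are at most $\lambda_*$. For $m>\lambda_*$, the nonnegative $L^2$ function $\varphi=(m-B)^{-1}\one$ equals $(m+K\diag\mu-A)^{-1}(\one+\mu\circ\Pp\varphi)$. It is therefore continuous and strictly positive, and \eqref{cw} gives $\lambda_p(B)\le m$.

(ii) By Lemma \ref{key}, the functions $\theta\mapsto\ip{\psi^\theta}{h}$ with $h$ smooth form a dense subspace of $C^k(I)$. Choose one within $\eta/2$ of $G$, and define $a,e$ by \eqref{coef} with $\beta=0$. Then $\lambda(\theta d)=\lambda_p(L_\theta+\ep h)$, and Lemma \ref{pert} gives the result for small $\ep$.
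\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from the proof of Theorem \ref{T1}(i), with death rates $a+bu_1^\theta$ and $e+fu_2^\theta$. For (ii), fix a small $\delta$ and use the coefficients \eqref{coef} with $\beta\in\mathcal B_\delta$. By \eqref{cw}, $\lambda(\theta d)\ge\delta-\ep\|h\|>0$ for small $\ep$.

\medskip
\noindent{\bf Step 1.} We compute $\mathcal F$ to first order. The test functions $\one$ and $\psi^\theta$ show that $\beta-L_\theta$ and $\beta-L_\theta^*$ have positive bounded inverses on $X^2$. By the implicit function theorem, the positive steady state $y^\theta$ of \eqref{norm} is smooth in $(\theta,\ep)$ for small $|\ep|$, and
\[
y^\theta=\one+\ep z^\theta+O(\ep^2),\qquad z^\theta=(\beta-L_\theta)^{-1}h .
\]
Now $\mathcal F(\theta',\theta)=\lambda_p(L_{\theta'}+\beta(\one-y^\theta)+\ep h)$. By Lemma \ref{pert}, $\ep^{-1}\mathcal F$ converges in $C^k(I^2)$ to
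\[
\ip{\psi^{\theta'}}{h-\beta z^\theta}=-\ip{L_\theta^*\psi^{\theta'}}{z^\theta}.
\]
By \eqref{flux}, $L_\theta^*\psi^{\theta'}=(\theta/\theta'-1)(J^{\theta'},-J^{\theta'})$. Hence the limit is $(1-\theta/\theta')\ip{\chi}{h}$, where $\chi=\chi(\theta',\theta)\in D^2$ solves
\begin{equation}\label{chi}
(\beta-Q^T-\theta d\circ\K)\chi=(J^{\theta'},-J^{\theta'}).
\end{equation}
Write $G=(1-\theta/\theta')G_0$ with $G_0$ smooth. It suffices to find $\beta$ and $h$ for which $\ip{\chi}{h}$ is arbitrarily close to $G_0$ in $C^k(I^2)$. This function depends continuously on $(\beta,h)\in\mathcal B_\delta\times X^2$, so continuous $\beta,h$ can afterwards be replaced by smooth ones.

We shall use the following fact for $\nu\in C^k(I^2)^*$:
\begin{equation}\label{tensor}
\nu(\theta^{-l}J^{\theta'})=0\ \text{ for all }l\ge1\quad\Longrightarrow\quad\nu=0.
\end{equation}
Indeed, Lemma \ref{key} gives $\nu(\theta^{-l}\phi(\theta'))=0$ for all $\phi\in C^k(I)$, and these products span a dense subspace.

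\medskip
\noindent{\bf Step 2.} Case (L). Choose $\beta\in\mathcal B_\delta$ with both components $\{\rho,\sigma\}$-rough. Suppose that $\nu$ annihilates $\ip{\chi}{h}$ for all $h$, so that $\nu(\chi)=0$. Divide \eqref{chi} by $\theta$ and apply $\nu$. The term with $\Delta$ disappears, and $Y=\nu(\chi/\theta)\in D^2$ satisfies
\[
\beta Y=Q^TY+(\tilde J,-\tilde J),\qquad \tilde J=\nu(J^{\theta'}/\theta)=\rho\,\nu(\psi_1^{\theta'}/\theta)-\sigma\,\nu(\psi_2^{\theta'}/\theta).
\]
Each component of the right side is a combination of $\rho$ and $\sigma$ with $C^1$ coefficients. If $Y_i$ were nonzero on a closed ball, division by $Y_i$ would contradict roughness. So $Y=0$, and then $\tilde J=0$. Thus $\theta^{-1}\nu$ also annihilates $\chi$. Repeating the argument gives the hypothesis of \eqref{tensor}, so $\nu=0$. The functions $\ip{\chi}{h}$ are therefore dense.

\medskip
\noindent{\bf Step 3.} Case (N). Let $\chi^0$ solve \eqref{chi} for $\beta=\delta\one$, and put
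\[
M(\theta,x)=\big(\delta+\theta K(x)\diag d-Q^T(x)\big)^{-1}.
\]
This matrix has positive entries, so $\partial_\theta M=-KM(\diag d)M$ has negative entries. We claim that the functions
\begin{equation}\label{family}
(\theta',\theta)\longmapsto\frac{\chi_i^0(x)}{1+tM_{ii}(\theta,x)},\qquad x\in\Omega,\quad i=1,2,\quad 0\le t\le\delta,
\end{equation}
span a dense subspace of $C^k(I^2)$. Let $\nu$ annihilate them. Expansion in $t$ gives $\nu(M_{ii}(\theta,x)^l\chi_i^0(x))=0$ for all $l\ge0$. Since $\partial_\theta M_{ii}\neq0$, polynomials in $M_{ii}(\cdot,x)$ are dense in $C^k(I)$. Hence $\nu(g(\theta)\chi^0)=0$ for all smooth $g$. Multiplying \eqref{chi} by $\theta^{-l}$ and applying $\nu$, we obtain the hypothesis of \eqref{tensor}. This proves the claim.

Approximate $G_0$ by a finite combination of the functions \eqref{family}, with parameters $(x_j,i_j,t_j)$. By continuity in $x$, we may take the points $x_j$ distinct. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\R^2$. Choose $\beta^l\in\mathcal B_\delta$ with $\beta^l(x_j)=\delta\one+t_j\mathbf e_{i_j}$, and with $\beta^l=\delta\one$ outside a set of measure at most $1/l$. Let $\chi^l$ be the corresponding solution of \eqref{chi}.

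We have $0\le(\beta^l-L_\theta^*)^{-1}\le(\delta-L_\theta^*)^{-1}$, and $\K$ is bounded. So $\chi^l$ is bounded in $C^k(I^2,X^2)$. By duality, $(\delta-L_\theta^*)^{-1}$ has norm at most $1/\delta$ in $L^1(\Omega)^2$, and
\[
\chi^l-\chi^0=(\delta-L_\theta^*)^{-1}\big((\delta\one-\beta^l)\chi^l\big).
\]
It follows that $\chi^l\to\chi^0$ in $C^k(I^2,L^1(\Omega)^2)$, and hence $\Pp\chi^l\to\Pp\chi^0$ in $C^k(I^2,X^2)$. At $x=x_j$, with $i=i_j$, equation \eqref{chi} gives
\[
\chi^l+t_j\chi^l_i\,M\mathbf e_i=\chi^0+\theta M\big(d\circ\Pp(\chi^l-\chi^0)\big).
\]
The $i$th component shows that $\chi^l_{i_j}(x_j)$ converges in $C^k(I^2)$ to the corresponding function \eqref{family}. Fix a large $l$, and let $h$ be the matching combination of narrow bump functions at the points $x_j$. Then $\ip{\chi^l}{h}$ approximates $G_0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

Write $L_j,\psi^j,R_j$ for the objects associated with $\mu=\theta_jd$. With the coefficients \eqref{coef}, system \eqref{comp} becomes
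\begin{equation}\label{compn}
\partial_ty^j=L_jy^j+\big(\beta(\one-\bar y)+\ep h\big)y^j,\qquad\bar y=\sum_ky^k .
\end{equation}
For $p\in\Sigma$ put $\psi(p)=\sum p_k\psi^k$ and $R(p)=\sum p_kR_k$. Consider the linear problem for $(m,\zeta)\in X^2\times\R$,
\begin{equation}\label{cell}
m+\zeta\beta+\beta R(p)m=h,\qquad\ip{\psi(p)}{m}=0 .
\end{equation}
It is equivalent to $m=\Pi(h-\beta R(p)m)$, where $\Pi\varphi=\varphi-\beta\ip{\psi(p)}{\varphi}/\ip{\psi(p)}{\beta}$. For $\beta\in\mathcal B_\delta$ we have $\|\Pi\|\le3$. So for small $\delta$ there is a unique solution $m(p)$, which depends smoothly on $(p,\beta,h)$. Set
\[
F_j^h(p)=\ip{\psi^j}{m(p)}.
\]

We use the following special case of the theorems on the persistence of normally hyperbolic invariant manifolds and on their stable foliations \cite{BLZ1,BLZ2}; see also \cite[Chapter 9]{Hen}.

\begin{lemma}\label{nhim}
Let $p$ range over a flat torus and $W$ over a Banach space, and consider
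\[
\dot p=\ep\Phi(p,W,\ep),\qquad\dot W=\mathcal L(p)W+g(p)+\ep\Psi(p,W,\ep).
\]
Assume that $\mathcal L(p)$ is the sum of a fixed generator of an analytic semigroup and a smooth family of bounded operators, and that $\|e^{t\mathcal L(p)}\|\le Ce^{-\omega t}$ with $\omega>0$. Assume that $g,\Phi,\Psi$ are smooth, with derivatives bounded on bounded sets. Then there is $\omega'>0$ such that the following holds for every $M$ and all sufficiently small $\ep$. There is an invariant graph $W=\Gamma_\ep(p)$, with $\Gamma_\ep\to-\mathcal L^{-1}g$ in $C^1$ as $\ep\to0$. Every solution with $\|W(0)\|\le M$ differs from some solution on this graph by $O(e^{-\omega't})$.
\end{lemma}

\begin{proposition}\label{red}
There is $\delta_0>0$, depending only on $N$ and the constants in \eqref{gap} for $L_1,\dots,L_N$, with the following property. If $\delta\le\delta_0$, $\beta\in\mathcal B_\delta$ and $h\in X^2$, then for small $\ep>0$ system \eqref{compn} is governed by $\ep F^{h,\ep}$, where $F^{h,\ep}\to F^h$ in $C^1(\Sigma)$ as $\ep\to0$.
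\end{proposition}

\begin{proof}
The constants $C$ and $\gamma$ below depend only on $N$ and the constants in \eqref{gap}.

\noindent{\bf Step 1.} Coordinates. For a nonzero nonnegative solution, write
\begin{equation}\label{coord}
y^j=p_j(1+\ep\zeta)(\one+\ep z^j),\qquad p\in\Sigma,\quad \zeta\in\R,\quad\ip{\psi^j}{z^j}=0 .
\end{equation}
Thus $1+\ep\zeta=\sum_k\ip{\psi^k}{y^k}>0$. The bracket in \eqref{compn} equals $\ep m$, where
\[
m=h-\zeta\beta-(1+\ep\zeta)\beta\bar z,\qquad\bar z=\sum_kp_kz^k.
\]
If type $j$ is absent, define $\one+\ep z^j$ by normalizing the solution of $\partial_ty=L_jy+\ep my$, $y(0)=\one$. Put $\ell_j=\ip{\psi^j}{m(\one+\ep z^j)}$ and $\bar\ell=\sum p_k\ell_k$. Then $\frac{d}{dt}\ip{\psi^j}{y^j}=\ep\ell_j\ip{\psi^j}{y^j}$, and consequently
\begin{equation}\label{slow}
\dot p_j=\ep p_j(\ell_j-\bar\ell),\qquad
\dot\zeta=(1+\ep\zeta)\bar\ell,\qquad
\dot z^j=L_jz^j+(m-\ell_j\one)(\one+\ep z^j).
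\end{equation}
Conversely, \eqref{coord} maps solutions of \eqref{slow} to solutions of \eqref{compn}. We use the equivalent norms $|z^j|=\sup_{t\ge0}e^{\gamma t}\|e^{tL_j}z^j\|$ and $|z|=\max_j|z^j|$. In these norms $e^{tL_j}$ contracts at rate $\gamma$. Upper right derivatives are denoted by $D^+$.

\noindent{\bf Step 2.} An eventual bound on $W=(\zeta,z)$ that is independent of $\ep$. Let $\ep\|h\|\le\delta$. The functions $M(t)\one$ with $\dot M=\delta M(2-M)$ and $M\ge2$ are supersolutions for each $y^j$. So eventually $y^j\le3\one$, whence $\ep\|m\|\le C\delta$ and $1+\ep\zeta\le3N$.

Let $m^*,\zeta^*,z^*$ be the upper limits of $\|m\|,|\zeta|,|z|$ as $t\to\infty$. The first two are finite. Since $\one+\ep z^j\ge0$, the numbers $\ell_j$ and $\bar\ell$ are averages of $m$ with respect to probability measures. For small $\delta$ and large $t$, we obtain
\[
D^+|z|\le-\gamma|z|+C\|m\|(1+\ep|z|)\le-\tfrac\gamma2|z|+C\|m\| .
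\]
Thus $z^*\le Cm^*$. Also $|\bar\ell+\bar\beta\zeta|\le\|h\|+C\delta|z|$ for some $\bar\beta(t)\in[\delta,2\delta]$. The logistic equation for $1+\ep\zeta>0$ then gives $\zeta^*\le\|h\|/\delta+Cz^*$. Finally,
\[
m^*\le\|h\|+C\delta(\zeta^*+z^*)\le C\|h\|+C\delta m^* .
\]
For small $\delta$, this yields $\zeta^*+z^*\le C\|h\|/\delta$.

\noindent{\bf Step 3.} The invariant manifold. At $\ep=0$, the equation for $W$ has the form $\dot W=\mathcal L(p)W+g(p)$. Its stationary points are given by \eqref{cell} and $z^j=R_jm$. Solutions of its homogeneous part satisfy
\[
D^+|\zeta|\le-\delta|\zeta|+C\delta|z|,\qquad D^+|z|\le-\gamma|z|+C\delta(|\zeta|+|z|).
\]
For small $\delta$, the norm $|\zeta|+|z|/(2C)$ therefore decays at rate $\delta/2$. It decays at rate $\delta/4$ for $p$ in a small convex neighborhood of $\Sigma$ in the hyperplane $\sum p_j=1$. Place this neighborhood in a flat torus. On the right of \eqref{slow}, replace $p$ by a smooth map of the torus into the neighborhood which is the identity near $\Sigma$. Lemma \ref{nhim} now applies.

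Define $\iota$ by inserting $W=\Gamma_\ep(p)$ in \eqref{coord}, and let $F_j^{h,\ep}$ be the value of $\ell_j$ on the graph. The map $\iota$ is an embedding, because $p_j=\ip{\psi^j}{y^j}/\sum_k\ip{\psi^k}{y^k}$. Properties (a), (b) and the convergence $F^{h,\ep}\to F^h$ follow.

By Step 2, every nonzero nonnegative solution is asymptotic, at rate $\omega'$, to a solution on the graph with base point $\tilde p(t)$. For large $t$ we have $|\dot p_j|\le C'\ep|p_j|$ and $|\dot{\tilde p}_j|\le C'\ep|\tilde p_j|$, with $C'$ independent of $\ep$ and of the solution. If $C'\ep<\omega'$, neither quantity can be $O(e^{-\omega't})$ unless it vanishes. So $p_j$ and $\tilde p_j$ are both positive or both zero for large $t$. The faces of $\Sigma$ are invariant, and (c) follows.
\end{proof}

In case (L), the next lemma will let us separate the contributions of the $N$ types.

\begin{lemma}\label{sep}
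In case {\rm(L)}, each $\mathcal B_\delta$ contains a $\beta$ with the following property. If $\varphi^k,\Xi^k\in D^2$ satisfy
\[
L_k^*\varphi^k=\beta\,\Xi^k\quad(k=1,\dots,N),\qquad\sum_k\varphi^k=0,
\]
then $\Xi^k=0$ for all $k$.
\end{lemma}

\begin{proof}
Write $\varrho=\sigma/\rho$. For $Y\in D^2$ put $J[Y]=\rho Y_1-\sigma Y_2$ and $S[Y]=\Delta Y_1-\varrho\Delta Y_2$.

\noindent{\bf Step 1.} Choice of $\beta$. Let $\mathcal O$ be the largest open subset of $\Omega$ on which $\varrho\in W^{2,2n}_{\rm loc}$. Extend $\nabla\varrho$ and $\Delta\varrho$ by zero outside $\mathcal O$. Then
\begin{equation}\label{prod}
J[Y]=0\quad\Longrightarrow\quad S[Y]=2\nabla\varrho\cdot\nabla Y_2+Y_2\Delta\varrho\quad\text{a.e. in }\Omega .
\end{equation}
Indeed $Y_1=\varrho Y_2$, so in $\mathcal O$ this is the product rule. The open set $\{Y_2\ne0\}$ lies in $\mathcal O$, since $\varrho=Y_1/Y_2$ there. Hence $Y=0$ outside $\mathcal O$, and $\Delta Y=0$ almost everywhere on that set.

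Define linear spaces recursively by $\mathcal V_0=\{0\}$ and
\[
\mathcal W_l=\{Y\in D^2:J[Y]\in\mathcal V_l,\ d_1Y_1+d_2Y_2\text{ is constant}\},\qquad
\mathcal V_{l+1}=\{\Delta Y_1:Y\in\mathcal W_l\}.
\]
They are finite-dimensional, since $J[Y]$ and $d_1Y_1+d_2Y_2$ determine $Y$. Choose a finite-dimensional complement $\mathcal C_l$ of $\ker J$ in $\{Y\in D^2:J[Y]\in\mathcal V_l\}$. Let $\Phi$ consist of
\[
\rho\Big(\frac1{d_1}+\frac\varrho{d_2}\Big),\qquad\sigma\Big(\frac1{d_1}+\frac\varrho{d_2}\Big),\qquad\partial_1\varrho,\dots,\partial_n\varrho,\qquad\Delta\varrho,
\]
and of the functions $S[Y]$, for $Y$ in a basis of each $\mathcal C_l$. This family is countable. By Lemma \ref{rough}, we can choose $\beta\in\mathcal B_\delta$ by first taking $\beta_2$ to be $(\Phi/\varrho)$-rough, and then $\beta_1$ to be $(\Phi\cup\{\varrho\beta_2\})$-rough.

\noindent{\bf Step 2.} Put $Y^{(l)}=\sum_k\theta_k^{-l}\varphi^k$ and $\Xi^{(l)}=\sum_k\theta_k^{-l}\Xi^k$. Multiplying the $k$th equation by $\theta_k^{-l-1}$ and summing gives
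\begin{equation}\label{rec}
d_1\Delta Y_1^{(l)}=J[Y^{(l+1)}]+\beta_1\Xi_1^{(l+1)},\qquad
d_2\Delta Y_2^{(l)}=-J[Y^{(l+1)}]+\beta_2\Xi_2^{(l+1)} .
\end{equation}
We claim that $J[Y^{(l)}]\in\mathcal V_l$ implies $\Xi^{(l+1)}=0$ and $J[Y^{(l+1)}]\in\mathcal V_{l+1}$. By \eqref{rec},
\[
\frac{\beta_1\Xi_1^{(l+1)}}{d_1}-\frac{\varrho\beta_2\Xi_2^{(l+1)}}{d_2}=S[Y^{(l)}]-\Big(\frac1{d_1}+\frac\varrho{d_2}\Big)J[Y^{(l+1)}].
\]
Split $Y^{(l)}$ into its parts in $\mathcal C_l$ and $\ker J$, and use \eqref{prod}. The right side is then a finite combination of members of $\Phi$ with $C^{1/2}$ coefficients. The roughness of $\beta_1$ forces $\Xi_1^{(l+1)}=0$, and then that of $\beta_2$ forces $\Xi_2^{(l+1)}=0$. Adding the equations \eqref{rec} and using the Neumann condition, we get $Y^{(l)}\in\mathcal W_l$. The first equation now gives $J[Y^{(l+1)}]\in\mathcal V_{l+1}$, as claimed.

Since $Y^{(0)}=0$, induction gives $\Xi^{(l)}=0$ for all $l\ge1$. The Vandermonde matrix $(\theta_k^{-l})_{1\le k,l\le N}$ is invertible, so every $\Xi^k$ vanishes.
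\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) By Lemma \ref{key}, there is a smooth $h$ with $\ip{\psi^{j_0}}{h}=1$ and $\ip{\psi^j}{h}=0$ for $j\ne j_0$. Take $\beta=\delta\one$. Then $m(p)=h-\ip{\psi(p)}{h}\one+O(\delta)$, so $F^h_j-F^h_{j_0}=-1+O(\delta)$ for $j\ne j_0$. Fix a small $\delta$ and then a small $\ep$. In the selection equation of Proposition \ref{red}, each ratio $p_j/p_{j_0}$, $j\ne j_0$, decays exponentially. The map $\iota$ sends the limiting vertex to the positive steady state of type $j_0$.

\medskip
(ii) Equation \eqref{sel} involves only the differences $F_j-F_N$. By Proposition \ref{red}, in case (L) it suffices to find $\beta\in\mathcal B_\delta$, with $\delta$ small, for which the maps $(F_j^h-F_N^h)_{j<N}$, $h\in X^2$, are dense in $C^1(\Sigma,\R^{N-1})$. Once $h$ is chosen, $\beta$ and $h$ can be replaced by nearby smooth functions. We take $\beta$ from Lemma \ref{sep}.

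\noindent{\bf Step 1.} The adjoint problem. On $L^2(\Omega)^2$, the operator $L_k$ has compact resolvent. By \eqref{gap} and elliptic regularity, $0$ is an algebraically simple eigenvalue. So $R_k$ extends to $L^2(\Omega)^2$. Its adjoint satisfies $-L_k^*R_k^*\varphi=\varphi-\ip{\varphi}{\one}\psi^k$, and is bounded from $X^2$ to $D^2$. For $j<N$, let $(\chi_j(p),c_j(p))\in X^2\times\R$ solve
\begin{equation}\label{adj}
\chi_j+c_j\psi(p)+R(p)^*(\beta\chi_j)=\psi^j-\psi^N,\qquad\ip{\chi_j}{\beta}=0 .
\end{equation}
This is the equation $\chi_j=\Pi^*(\psi^j-\psi^N-R(p)^*(\beta\chi_j))$, and $\Pi^*$ is bounded on $X^2$ uniformly in $\delta$, $\beta$ and $p$. For small $\delta$ the solution is therefore unique, and smooth in $p$ with values in $D^2$. Pairing \eqref{cell} with $\chi_j$ gives
\[
F_j^h(p)-F_N^h(p)=\ip{\chi_j(p)}{h}.
\]

For each $p$, the functions $\chi_1(p),\dots,\chi_{N-1}(p)$ are linearly independent. Indeed, if $\sum t_j\chi_j=0$, then $\sum t_j(\psi^j-\psi^N)$ is a multiple of $\psi(p)$. Pairing with $\one$ shows that the multiple is zero, and Lemma \ref{key} gives $t_j=0$.

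With Kronecker's symbol, put
\[
\varphi_j^k(p)=(\delta_{jk}-\delta_{Nk}-c_jp_k)\psi^k-p_kR_k^*(\beta\chi_j).
\]
Then \eqref{adj} yields
\begin{equation}\label{split}
\chi_j=\sum_k\varphi_j^k,\qquad L_k^*\varphi_j^k=p_k\beta\chi_j .
\end{equation}

\noindent{\bf Step 2.} Density. Let $\nu=(\nu_j)_{j<N}$, with $\nu_j\in C^1(\Sigma)^*$, annihilate all the maps in question. This means $\sum_j\nu_j(\chi_j)=0$. By \eqref{split}, the functions
\[
\varphi^k=\sum_j\nu_j(\varphi_j^k),\qquad\Xi^k=\sum_j\nu_j(p_k\chi_j)
\]
satisfy the hypotheses of Lemma \ref{sep}. Hence $\Xi^k=0$, which says that $p_k\nu$ is again an annihilator. Iterating and using the density of polynomials, we get
\[
\sum_j\nu_j\big(g\,\ip{\chi_j}{h}\big)=0\qquad\text{for all }g\in C^1(\Sigma),\ h\in X^2 .
\]
Near any point of $\Sigma$, Step 1 provides $h^1,\dots,h^{N-1}$ for which the matrix $(\ip{\chi_j(p)}{h^i})$ is invertible. Every $C^1$ map supported near that point can thus be written as $(\sum_ig_i\ip{\chi_j}{h^i})_{j<N}$. A partition of unity gives $\nu=0$. This completes case (L).

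\noindent{\bf Step 3.} The nonlocal kernels. Here the dispersal operator is $\K_\tau=(e^{\tau\Delta}-1)/\tau$, and we keep the $v$ chosen for $\Delta$. The operator $e^{t\K_\tau}$ is the expectation of $e^{\tau\mathsf n\Delta}$, where $\mathsf n$ is a Poisson variable of mean $t/\tau$. For fixed $t$ and small $\tau$, the event $\tau\mathsf n\ge t/2$ has probability at least $1/2$. Hence the number $c$ in Lemma \ref{mix}, and with it $\delta_0$, can be chosen independent of small $\tau$. Fix $\delta\le\delta_0$ so small that Steps 1 and 2 apply and that, for the Laplacian, $\Pi\beta R(p)$ has norm at most $1/2$ in $L^2(\Omega)^2$. Choose smooth $\beta,h$ as above.

By the spectral theorem, $\K_\tau\to\Delta$ in the norm resolvent sense in $L^2(\Omega)$. The same is then true of the operators $L_j$. Since $0$ is a simple isolated eigenvalue of the limit, the spectral projections and reduced resolvents converge in norm \cite[Chapter IV, \S3]{Kato}. That is, $\psi^j$ converges in $L^2$, and $R_j$ converges as an operator on $L^2$. By \eqref{cell}, $F^h$ converges in $C^1(\Sigma)$ as $\tau\to0$. It remains to apply Proposition \ref{red} for each small $\tau$.
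\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S7}

Every smooth matrix $\left(\begin{smallmatrix}-\alpha&\rho\\ \sigma&-\alpha'\end{smallmatrix}\right)$ with $\alpha,\alpha',\rho,\sigma>0$ represents $\mathcal A$ in the variable $y$ for some coefficients satisfying (H2). To see this, take $v$ small and put $r=\rho/v$, $s=v\sigma$, $a=\alpha-s$, $e=\alpha'$. So we may choose $\rho$ and $\sigma$ freely.

The next two lemmas concern case (N), and give estimates that are uniform in $\mu$. We write $\xi_i=1/\mu_i$ and $|\mu|=\mu_1+\mu_2$.

\begin{lemma}\label{unif}
Fix $\rho,\sigma>0$ and $h\in X^2$. There are solutions $z^\mu$ of $-L_\mu z^\mu=h-\ip{\psi^\mu}{h}\one$ with
\[
\|z^\mu\|\le C\|h\|(1+1/|\mu|),
\]
where $C$ is independent of $\mu$ and $h$. If $h=\gamma\one+(\rho k,-\sigma k)$ with $\gamma\in\R$ and $k\in X$, they can be chosen bounded over all $\mu\in(0,\infty)^2$.
\end{lemma}

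\begin{proof}
Let $z=R_\mu h$, $\tilde h=h-\ip{\psi^\mu}{h}\one$ and $W=z_1-z_2$. Then
\[
\mu_1\K z_1=\rho W-\tilde h_1,\qquad\mu_2\K z_2=-\sigma W-\tilde h_2,\qquad(q_\mu-\K)W=\xi_1\tilde h_1-\xi_2\tilde h_2 .
\]
By \eqref{mp}, $\|W\|\le C\|h\|$. For the index $i$ with the larger $\mu_i$, we get $\|\K z_i\|\le C\|h\|/|\mu|$. Evaluating $\K z_i$ at the maximum and minimum points of $z_i$ shows that $z_i$ differs from its mean by at most $\|\K z_i\|/(|\Omega|\min\kappa)$. Subtracting a multiple of $\one$ from $z$ gives the first assertion.

For the second, we need only consider $|\mu|\le1$. Write $(\rho k,-\sigma k)=-L_\mu(k,0)+(\mu_1\K k,0)$, and apply the first assertion to the last term.
\end{proof}

On a set of $\mu$ where $z^\mu$ is bounded, the functions $\varphi^\mu=\one+\ep z^\mu$ satisfy, uniformly in $\mu$,
\begin{equation}\label{test}
\varphi^\mu=\one+O(\ep),\qquad(L_\mu+\ep h)\varphi^\mu=\ep\ip{\psi^\mu}{h}\varphi^\mu+O(\ep^2).
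\end{equation}

Fix $x_0\in\Omega$ and $\tau>0$, and put
\[
\Theta(\mu)=\frac{2\tau\xi_1}{K(x_0)+2\tau\xi_1+\tau\xi_2}.
\]
This function extends continuously to $[0,\infty]^2\setminus\{0\}$. It equals $1$ where $\mu_1=0$, and $0$ where $\mu_2=0$.

\begin{lemma}\label{approx}
Let $g\in C([0,\infty]^2)$ vanish on the axes, and let $\gamma_1,\gamma_2\in\R$ and $\eta>0$. There are smooth $\rho,\sigma$ with values in $[\tau,2\tau]$, and a smooth $h$, such that
\[
|\ip{\psi^\mu}{h}-g(\mu)-\gamma_1-\gamma_2\Theta(\mu)|<\eta\qquad\text{for all }\mu\in(0,\infty)^2 .
\]
Outside a prescribed neighborhood of $x_0$, we have $\rho=\sigma=\tau$ and $h=(\gamma_1+2\gamma_2)\one$. If $\gamma_2=0$, then $h$ has the form $\gamma_1\one+(\rho k,-\sigma k)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\tau\le\rho,\sigma\le2\tau$, with $\rho=\sigma=\tau$ outside a set $\Omega'$. Put $c_0=1/(2|\Omega|)$. We show that
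\begin{equation}\label{L1}
\|\psi_i^\mu-c_0\|_{L^1}\le C|\Omega'|,
\end{equation}
with $C$ independent of $\mu,\rho,\sigma$. Let $w^0=\xi_2/(\xi_1+\xi_2)$. By \eqref{mp}, the ratios $w^\mu/w^0$ and $(1-w^\mu)/(1-w^0)$ lie in $[1/2,2]$. Since $\xi_1w^0=\xi_2(1-w^0)$, the normalization of $\psi^\mu$ gives $\psi_i^\mu\le4c_0$. Next, by \eqref{flux},
\[
\big(\tau(\xi_1+\xi_2)-\K\big)(w^\mu-w^0)=Z_\mu\big((\sigma-\tau)\psi_2^\mu-(\rho-\tau)\psi_1^\mu\big).
\]
As $e^{t\K}$ is a contraction in $L^1$, we obtain $\|w^\mu-w^0\|_{L^1}\le CZ_\mu|\Omega'|/(\xi_1+\xi_2)$. So both components of $\psi^\mu$ are within $C|\Omega'|$ in $L^1$ of the constant $\xi_1w^0/Z_\mu$. The normalization gives \eqref{L1}.

\noindent{\bf Step 2.} Solving \eqref{flux} pointwise, we find
\[
J^\mu=\frac{\rho\Pp\psi_1^\mu-\sigma\Pp\psi_2^\mu}{K+\rho\xi_1+\sigma\xi_2},\qquad\psi_1^\mu=\frac{\Pp\psi_1^\mu-\xi_1J^\mu}{K}.
\]
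For fixed $\rho,\sigma$, these formulas show that $J^\mu$ and $\psi_1^\mu$ are equicontinuous in $x$ as $\mu$ varies. Together with \eqref{L1}, they give, uniformly in $x$ and $\mu$,
\begin{equation}\label{local}
\frac{J^\mu}{c_0}=\frac{K(\rho-\sigma)}{K+\rho\xi_1+\sigma\xi_2}+O(|\Omega'|),\qquad
\frac{\psi_1^\mu}{c_0}=1-\frac{(\rho-\sigma)\xi_1}{K+\rho\xi_1+\sigma\xi_2}+O(|\Omega'|).
\end{equation}

\noindent{\bf Step 3.} As a function of $\xi$, $g$ lies in $C_0([0,\infty)^2)$. The functions $1/\Gamma$, where $\Gamma=K(x_0)+\rho'\xi_1+\sigma'\xi_2$ with constants $\tau<\sigma'<\rho'<2\tau$, span a dense subspace of this space. Indeed, differentiation at a fixed $(\rho',\sigma')$ shows that the closed span contains $\Gamma^{-1}\pi(\xi_1/\Gamma,\xi_2/\Gamma)$ for every polynomial $\pi$. These functions form an algebra, because $1/\Gamma$ is an affine function of $\xi/\Gamma$. The algebra separates points and has no common zero, so the Stone--Weierstrass theorem applies.

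Thus $g$ is uniformly approximated by a finite sum $\sum_jt_j/(K(x^j)+\rho_j\xi_1+\sigma_j\xi_2)$, with $\tau<\sigma_j<\rho_j<2\tau$ and distinct points $x^j\ne x_0$ close to $x_0$. Choose smooth $(\rho,\sigma)$ equal to $(\rho_j,\sigma_j)$ at $x^j$ and to $(2\tau,\tau)$ at $x_0$, with $|\Omega'|$ very small. By \eqref{local}, a linear combination of the $J^\mu(x^j)$ approximates $g$, and $2-2\psi_1^\mu(x_0)/c_0$ approximates $\Theta$. By equicontinuity, we may replace the point values by integrals against narrow bump functions. Since $\int kJ^\mu=\ip{\psi^\mu}{(\rho k,-\sigma k)}$ and $\ip{\psi^\mu}{\one}=1$, this gives the required $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) We first prove that \eqref{axes} is necessary; this is essentially contained in \cite{OSUU2}. The function
\[
\ell(t)=\lambda_p\Big(t\K+\frac{rs}{a+s}-e\Big)
\]
is nonincreasing \cite[Theorem 2.2]{SX}. The principal spectrum point of this scalar operator is approximated from both sides by strictly positive test functions \cite{BCV}. So if $\ell(t)\ge0$ and $\eta>0$, there is $\phi>0$ with $(t\K+rs/(a+s)-e)\phi\ge-\eta\phi$. Inserting $(r\phi/(a+s),\phi)$ in \eqref{cw}, we conclude that $\liminf_{\mu_1\to0}\lambda(\mu_1,t)\ge0$. In the same way, $\ell(t)\le0$ implies $\limsup_{\mu_1\to0}\lambda(\mu_1,t)\le0$.

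Suppose that a realizable pair has $(0,t)\in\mathsf E$ and $(0,t')\in\mathsf P$ with $t<t'$. Moving within the two neighborhoods, we may assume $0<t<t'<\infty$. Then $\ell(t)<0<\ell(t')$, a contradiction. The other axis is treated in the same way.

For sufficiency, there are two cases.

\medskip
\noindent{\bf Case 1.} One of the two sets misses the axes. If it is $\mathsf P$, take $\gamma_1=-1$, $\gamma_2=0$, and $g$ equal to $2$ on $\mathsf P$ and to $0$ on $\mathsf E$ and the axes. If it is $\mathsf E$, take $\gamma_1=1$, $\gamma_2=0$, and $g$ equal to $-2$ on $\mathsf E$ and to $0$ on $\mathsf P$ and the axes. Apply Lemma \ref{approx} with $\eta=1/4$. By Lemma \ref{unif}, \eqref{test} holds uniformly on $(0,\infty)^2$. So $L_\mu+\ep h$ realizes the pair for small $\ep$.

The right and left null vectors of $Q(x)$ are $\one$ and $(\sigma,\rho)$. Hence the largest eigenvalue of $Q(x)+\ep\diag h(x)$ is $\ep\gamma_1+O(\ep^2)$. Its sign is that of $rs-(a+s)e$, which proves the two additional assertions.

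\medskip
\noindent{\bf Case 2.} Both sets meet the axes. By \eqref{axes}, $0\notin\mathsf E$. Call an axis negative if it meets $\mathsf E$, and positive otherwise. By \eqref{axes}, there is $m_1\in(0,\infty)$ such that $\{0\}\times[0,m_1]$ misses $\mathsf E$ and, if the axis $\mu_1=0$ is negative, $\{0\}\times[0,m_1)$ contains all points of $\mathsf P$ on it. Choose $m_2$ likewise for the other axis.

Take $x_1,x_2\in\Omega$ with $x_0,x_1,x_2$ distinct. Put $K_i=K(x_i)$, $\alpha_i=\tau^2/(K_im_i+\tau)<\tau$, and
\[
H_1=\{\mu:(K_1\mu_1+\alpha_1)(K_1\mu_2+\tau)\le\tau^2\},\qquad H_2=\{\mu:(K_2\mu_1+\tau)(K_2\mu_2+\alpha_2)\le\tau^2\}.
\]
We have $H_1\subset[0,\tau/K_1]\times[0,m_1]$, and similarly for $H_2$. Fix $\tau$ so small that $H_1\cup H_2$ misses $\mathsf E$. Let $U$ be the relatively open set on which at least one of the two inequalities is strict. It contains the origin and all points of $\mathsf P$ on negative axes. Let $U_0$ be an open neighborhood of these points with $\overline{U_0}\subset U$.

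Choose $\gamma_1,\gamma_2$ so that, away from the origin, $\gamma_1+\gamma_2\Theta$ equals $1$ on positive axes and $-1$ on negative axes. The compact set $\mathsf P\setminus U_0$ meets only positive axes, $\mathsf E$ meets only negative ones, and neither contains the origin. By Tietze's theorem, there is a continuous $g$, vanishing on the axes, such that $g+\gamma_1+\gamma_2\Theta$ equals $1$ on $\mathsf P\setminus U_0$ and $-1$ on $\mathsf E$.

Apply Lemma \ref{approx}, with a neighborhood of $x_0$ whose closure excludes $x_1,x_2$. We obtain compact neighborhoods $\mathsf P'$ of $\mathsf P\setminus U_0$ and $\mathsf E'$ of $\mathsf E$, both missing the origin, with $\mathsf E'\cap(H_1\cup H_2)=\emptyset$, on which $\ip{\psi^\mu}{h}\ge1/2$ and $\ip{\psi^\mu}{h}\le-1/2$ respectively. By Lemma \ref{unif} and \eqref{test}, for small $\ep$ we have $\frac12\one\le\varphi^\mu\le2\one$ on these sets, and
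\begin{equation}\label{signs}
(L_\mu+\ep h)\varphi^\mu\ge\tfrac\ep4\one\ \text{ on }\mathsf P',\qquad(L_\mu+\ep h)\varphi^\mu\le-\tfrac\ep4\one\ \text{ on }\mathsf E' .
\end{equation}

We now lower the death rates near $x_1$ and $x_2$. Let $\vartheta_i$ be smooth, with $0\le\vartheta_i\le1=\vartheta_i(x_i)$ and with small support around $x_i$. Put
\[
V=\big((\tau-\alpha_1)\vartheta_1,\ (\tau-\alpha_2)\vartheta_2\big),\qquad B_\mu=L_\mu+\ep h+V=\mu\circ\Pp-M(x,\mu),
\]
where $M=K\diag\mu-Q-\diag(\ep h+V)$. For small $\ep$, the diagonal entries of $Q+\diag(\ep h+V)$ are negative, so $B_\mu$ comes from coefficients satisfying (H2). We check that it realizes the pair.

On $\mathsf P'$ we have $\lambda_p(B_\mu)\ge\ep/8$, by \eqref{signs} and $V\ge0$.

Since $\Pp$ is positive, $(e^{tB_\mu}\one)(x)\ge e^{-tM(x,\mu)}\one$. So $\lambda_p(B_\mu)$ is at least the largest eigenvalue of $-M(x_i,\mu)$, for $i=1,2$. When $\ep=0$ and $\mu\in U$, one of these two matrices has negative determinant, and hence a positive eigenvalue. By compactness, $\lambda_p(B_\mu)$ has a positive lower bound on $U_0$ for small $\ep$.

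On $\mathsf E'$, the two products defining $H_1,H_2$ are at least $(1+2c)\tau^2$ for some $c>0$. Hence, if $\ep$ and the support of $V$ are small, then on this support
\[
M_{12}=M_{21}=-\tau,\qquad M_{11}M_{22}\ge(1+c)\tau^2,\qquad M_{ii}\ge c'(1+\mu_i),
\]
with $c'>0$. So $M^{-1}$ is nonnegative there, and its $i$th row is bounded by $C/(1+\mu_i)$. The constant does not grow when the support shrinks. Put $\omega=M^{-1}(V\varphi^\mu)$ on the support of $V$, and $\omega=0$ elsewhere. Then $\omega$ is continuous, $0\le\omega_i\le C/(1+\mu_i)$, and
\[
B_\mu(\varphi^\mu+\omega)=(L_\mu+\ep h)\varphi^\mu+\mu\circ\Pp\omega\le\big(-\tfrac\ep4+C\,|\operatorname{supp}V|\big)\one .
\]
Fix $\ep$ and shrink the support until the right side is at most $-\frac\ep8\one$. By \eqref{cw}, $\lambda_p(B_\mu)$ has a negative upper bound on $\mathsf E'$. This proves (i).

\medskip
(ii) Let $T\subset(0,\infty)^2$ be a compact rectangle containing both sets in its interior. Take $\sigma=1$ and a $\{1\}$-rough function $\rho>0$. Suppose that $\nu\in C(T)^*$ satisfies $\nu(\psi^\mu)=0$. Applying $\Delta$ and using \eqref{flux}, we get $\nu(\xi_iJ^\mu)=0$, that is,
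\[
\rho\,\nu(\xi_i\psi_1^\mu)=\nu(\xi_i\psi_2^\mu),\qquad i=1,2 .
\]
Both functions $\nu(\xi_i\psi^\mu_1)$ and $\nu(\xi_i\psi^\mu_2)$ are $C^1$, so by roughness both vanish. Iterating, $\nu(\pi(\xi)\psi^\mu)=0$ for every polynomial $\pi$. Pairing with $\one$ gives $\nu(\pi(\xi))=0$, so $\nu=0$.

Thus the functions $\ip{\psi^\mu}{h}$ with $h$ smooth are dense in $C(T)$. Choose one that is positive on $\mathsf P$ and negative on $\mathsf E$. These signs persist when $\rho$ is replaced by a nearby smooth function. By Lemma \ref{pert}, $L_\mu+\ep h$ then realizes the pair for small $\ep$.
\end{proof}

\end{document}
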